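\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\tO}{\widetilde O}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\ave}[1]{\left\langle#1\right\rangle}

\begin{document}

\title[Pair correlation and the iterated logarithm]{The law of the iterated logarithm for the pair correlation function of real-valued lacunary sequences}
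\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{a(n)\}_{n=1}^\infty$ be a lacunary sequence of positive reals. Rudnick and Technau proved that $\alpha a(n)$ modulo one has Poissonian pair correlation for almost every $\alpha$. We determine the exact rate of convergence. For every such sequence the error has order $\sqrt{\log\log N/N}$ and obeys a law of the iterated logarithm, whose variance is a weighted count of the solutions of a Diophantine inequality. The same order is exact for all higher correlations and for the gap distribution. No weaker gap condition than lacunarity gives this rate.
\end{abstract}
\maketitle

\section{Introduction}

Uniform distribution modulo one of a sequence $\{\theta_n\}_{n=1}^\infty$ concerns the number of its first $N$ terms in a fixed arc of $\TT=\R/\Z$. On the scale $1/N$ of the mean spacing, the simplest statistic is the {\em pair correlation function}
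\[
R_2(s,N)=\frac1N\#\Big\{1\le m\ne n\le N:\ \|\theta_n-\theta_m\|\le \frac sN\Big\},
\]
where $\|\cdot\|$ is the distance to the nearest integer. It is called Poissonian if $R_2(s,N)\to2s$ for all $s>0$. This is the behaviour of independent uniform points (the Poisson model), for which the variance of $R_2(s,N)$ is asymptotic to $4s/N$.

We take $\theta_n=\alpha a(n)\bmod 1$, where $a(n)>0$ is {\em lacunary}:
\[
a(n+1)\ge Ca(n)\quad(n\ge1),\qquad\text{for some } C>1 .
\]
The pair correlation is then Poissonian for almost all $\alpha$. This is due to Rudnick and Zaharescu \cite{RZ1} for integer sequences, and to Rudnick and Technau \cite{RT} for real ones. The higher correlations and the gap distribution were treated in \cite{RZ2} for integers, and by Chaubey and Yesha \cite{CY} for reals. See also \cite{Ye} for intermediate scales, and \cite{AEM,KW} for sequences of slower growth. The method of \cite{RT,CY} bounds the mean square of the error by $O(N^{-1+\varepsilon})$, and almost everywhere convergence is stated there without a rate. For the discrepancy of lacunary sequences, by contrast, the exact almost sure order has been known since Philipp \cite{Ph}.

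We find the exact rate in the theorem of Rudnick and Technau. Put
\[
\eta_N=\sqrt{\frac{2\log\log N}{N}} .
\]

\begin{thm}\label{thm:main}
Let $\{a(n)\}$ be a lacunary sequence of positive reals. For almost all $\alpha$, for all $s>0$ and both choices of sign,
\[
2\sqrt s\ \le\ \limsup_{N\to\infty}\ \pm\frac{R_2(s,N)-2s}{\eta_N}\ \le\ 2\sqrt{s\,\frac{C+1}{C-1}} .
\]
\end{thm}

The precise size of the error is governed by a sharper form of the Diophantine inequality of \cite{RT}. For coprime $p,q\ge1$ and indices $m<n$, $m'<n'$, write
\begin{equation}\label{eq:b}
b=p\big(a(n)-a(m)\big)-q\big(a(n')-a(m')\big).
\end{equation}
Let $\Lambda_{p,q}=\frac1{pq}\mathbf 1_{[-ps,ps]}*\mathbf 1_{[-qs,qs]}$. This is a trapezoid with maximum $\Lambda_{p,q}(0)=2s/\max(p,q)$. Define $\sigma_N=\sigma_N(s,\alpha)\ge0$ by
\begin{equation}\label{eq:sigma}
\sigma_N^2=\frac4{N^2}\sum_{\substack{p,q\le\log N\\ \gcd(p,q)=1}}\ \sum_{\substack{1\le m<n\le N\\ 1\le m'<n'\le N}}\Lambda_{p,q}(N\alpha b).
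\end{equation}

\begin{thm}\label{thm:exact}
Let $\{a(n)\}$ be a lacunary sequence of positive reals. For almost all $\alpha$, for all $s>0$ and both choices of sign,
\[
\limsup_{N\to\infty}\ \pm\frac{R_2(s,N)-2s}{\sigma_N(s,\alpha)\,\eta_N}=1 .
\]
\end{thm}

It follows that the lower bound in Theorem~\ref{thm:main} is attained by $e^n$, that the upper bound is attained by $C^n$ for every integer $C\ge2$, and that the gap condition cannot be weakened:

\begin{cor}\label{cor}
{\rm (i)} Let $a(n)=\lambda^n$ with $\lambda>1$. If no power $\lambda^d$, $d\ge1$, is rational, the upper limits in Theorem~\ref{thm:main} equal $2\sqrt s$. Otherwise they equal $2\sqrt{s(p_0+1)/(p_0-1)}$, where $p_0$ is the numerator of the first rational power.

{\rm (ii)} For any positive $\varepsilon_n\to0$ there are positive integers with $a(n+1)\ge(1+\varepsilon_n)a(n)$ such that $\limsup_N(R_2(1,N)-2)/\eta_N=\infty$ for almost all $\alpha$.
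\end{cor}

The analogues of (i) and (ii) for the discrepancy are theorems of Fukuyama \cite{Fu} and of Berkes and Philipp \cite{BP}.

We also obtain the optimal rate in the results of \cite{RZ2,CY}. For $k\ge2$ and a closed box $\B\subset\R^{k-1}$, let $NR_k(\B,N)$ be the number of tuples of distinct $n_1,\dots,n_k\le N$ with
\[
(\theta_{n_1}-\theta_{n_2},\dots,\theta_{n_{k-1}}-\theta_{n_k})\in \tfrac1N\B \pmod 1 .
\]
Let $G(s,N)$ be the proportion of the gaps between neighbours among $\theta_1,\dots,\theta_N$ which have length at most $s/N$. Let $\Delta_N$ denote one of
\[
R_k(\B,N)-\vol\B\quad(\vol \B>0),\qquad G(s,N)-(1-e^{-s})\quad(s>0).
\]
In the Poisson model its variance is asymptotic to $\tau^2/N$, for some $\tau>0$.

\begin{thm}\label{thm:higher}
Let $\{a(n)\}$ be a lacunary sequence of positive reals, and put $\kappa=(\sqrt C+1)/(\sqrt C-1)$. There is $c=c(C)>0$ such that for each choice of $\Delta_N$, almost all $\alpha$ and both signs,
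\[
c\,\tau\le\limsup_{N\to\infty}\ \pm\frac{\Delta_N}{\eta_N}\le\sqrt\kappa\,\tau .
\]
The upper limit equals $\tau$ if no rational number is a limit of ratios $a(n')/a(n)$ with $n'>n\to\infty$. For almost all $\alpha$, the bound $\Delta_N=O(\eta_N)$ is uniform over all $s>0$ in the case of gaps, and over all boxes in a bounded set in the case of $R_k$.
\end{thm}

When rational limits do occur, Theorem~\ref{thm:higher} gives the order of the error but not the constant.

In \S\ref{sec:local} we replace the points $\theta_n$ one at a time by independent ones, in the manner of Lindeberg, and so approximate the error by a martingale. In \S\ref{sec:ae} we deduce the theorems from estimates for its quadratic variation. The two estimates that depend on arithmetic are proved in \S\ref{sec:res}. Martingale approximation is a classical tool for lacunary sums of a fixed function \cite{PS}, where the role of two-term linear equations is also well known \cite{Ai}. Measuring a local statistic by the effect of inserting one point is familiar from geometric probability \cite{PY}.

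\section{Local statistics}\label{sec:local}

\subsection{Notation and tools}
By rescaling the sequence and changing the sign of $\alpha$, which only reflects $\B$, we may assume $\alpha\in[1,2)$. We write $\PP$ and $\E$ for Lebesgue measure and integration on this interval. Let $\theta=(\theta_1,\dots,\theta_N)$, let $U=(U_1,\dots,U_N)$ be uniform on $\TT^N$, and write $\ave{\cdot}$ for the average over $U$. For a function $X$ on $\TT^N$, the mean and variance of $X(U)$ are denoted by $\ave X$ and $\Var X$. As usual $e(y)=e^{2\pi iy}$.

Throughout, $N$ is large. Both $A\lesssim B$ and $A=\tO(B)$ mean $|A|\le(\log N)^{O(1)}B$. A quantity is {\em negligible} if it is $O_A(N^{-A})$ for every $A$. An event holds {\em with overwhelming probability} (w.o.p.) if its complement has negligible probability. Our bounds are uniform, so we may intersect $N^{O(1)}$ such events. A function is {\em tame} if its supremum and Lipschitz constant are at most $N^{O(1)}$. Set
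\[
Q=\exp\big((\log N)^2\big),\qquad L=\lceil(\log N)^3\rceil,\qquad\text{so that } C^L\ge Q^3 .
\]
Let $\F_n$ be generated by the dyadic intervals of length $2^{-j}$, where $Qa(n)\le2^j<2Qa(n)$, and put $\E_n=\E(\,\cdot\mid\F_n)$. A tame function of $\theta_1,\dots,\theta_n$ has negligible oscillation on each atom of $\F_n$. On the other hand, if $n>L$ and $\beta$ is real, then on each atom of $\F_{n-L}$,
\begin{equation}\label{eq:unif}
|\beta|\ge a(n)/Q\ \Longrightarrow\ \alpha \beta\bmod1\text{ is uniform up to } O(1/Q)
\end{equation}
in total variation, because $\alpha\beta$ runs over an interval of length at least $Q/2$.

We use two results on a finite sum $M=\sum Y_i$ of martingale differences with $|Y_i|\le B$ and quadratic variation $V=\sum\E_{i-1}Y_i^2$. Freedman's inequality \cite{Fr} states that for $x,v>0$,
\begin{equation}\label{eq:freedman}
\PP(|M|\ge x,\ V\le v)\le2\exp\Big(-\frac{x^2}{2(v+Bx)}\Big).
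\end{equation}
The theorem of Heyde and Brown \cite{HB} states that the distribution function of $M/\sqrt{\E V}$ differs from the standard normal one by
\begin{equation}\label{eq:HB}
\ll\Big(\frac{\sum\E Y_i^4+\E(V-\E V)^2}{(\E V)^2}\Big)^{1/5}.
\end{equation}

\begin{lem}\label{lem:crude}
For $L<n\le N$, let $Z_n\lesssim1$ differ negligibly from an $\F_{n+L}$-measurable function.

{\rm (a)} If each $\E_{n-L}Z_n$ is negligible, then w.o.p. $\sum Z_n\lesssim\sqrt N$.

{\rm (b)} If $Z_n\ge0$ and $\E_{n-L}Z_n\lesssim1/N$, then w.o.p. $\sum Z_n\lesssim1$.
\end{lem}
\begin{proof}
Along each residue class modulo $2L$, the $(\E_{n+L}-\E_{n-L})Z_n$ are martingale differences. Their quadratic variation is $\lesssim N$ in (a) and $\lesssim1$ in (b). Apply \eqref{eq:freedman}.
\end{proof}

\begin{lem}\label{lem:arcs}
W.o.p., every arc of length $1/N$ contains $\lesssim1$ of the points $\theta_1,\dots,\theta_N$, and $\lesssim1$ of their differences $\theta_n-\theta_m$ with $0<|n-m|<2L$. The first assertion also holds for $U$.
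\end{lem}
\begin{proof}
The indicator of each arc is majorized by one of $O(N)$ tame functions $0\le\phi\le1$ of integral $O(1/N)$. Apply Lemma~\ref{lem:crude}(b) to $\phi(\theta_n)$, and to $\phi(\pm(\theta_n-\theta_{n-d}))$ for each $0<d<2L$. Its hypothesis follows from \eqref{eq:unif}, as $a(n)-a(n-d)\gg a(n)$. For $U$ use Chernoff's bound.
\end{proof}

We say that a pair of indices $n<n'$ has {\em type} $(p,q)$ if $p,q\le Q^{1/10}$ are coprime positive integers and
\[
\Big|\frac{a(n')}{a(n)}-\frac pq\Big|\le Q^{-1/2}.
\]
A pair has at most one type, and then $p>q$ and $p\ge C^{n'-n}-Q^{-1/2}$. If the inequality holds with $1/Q$ on the right, the pair is {\em resonant}.

\begin{lem}\label{lem:cov}
Let $g,h$ be tame functions of mean zero on $\TT$, and let $L<n<n'$. If the pair is not resonant, then $\E_{n-L}[g(\theta_n)h(\theta_{n'})]$ is negligible. If the pair has type $(p,q)$, then this expression differs negligibly from
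\[
\E_{n-L}\int_\TT g(\theta_n+qu)h(\theta_{n'}+pu)\,du .
\]
\end{lem}
\begin{proof}
With negligible error, replace $g,h$ by their Fej\'er means of degree $\lfloor Q^{1/10}\rfloor$. The product is then a combination of $O(Q^{1/5})$ terms $e(j\theta_n-j'\theta_{n'})$ with $jj'\ne0$. By \eqref{eq:unif}, such a term has conditional expectation $O(1/Q)$ unless $|ja(n)-j'a(n')|<a(n)/Q$. In that case the pair is resonant and $(j,j')$ is a multiple of its type. The integral over $u$ retains exactly the multiples of $(p,q)$.
\end{proof}

\subsection{The expected value}
A function on $\TT^N$ {\em sees only} $W\subset\TT$ if it is unchanged when a coordinate outside $W$ is moved to another position outside $W$. A {\em local statistic} is a real function
\[
X(x)=N\int_\TT\Phi(u;x)\,du\qquad(x\in\TT^N),
\]
where $\Phi\lesssim1$, the functions $\Phi(u;\cdot)$ are uniformly tame, and $\Phi(u;\cdot)$ sees only a set $W_u$ such that
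\[
\meas W_u\lesssim 1/N,\qquad \meas\{u:y\in W_u\}\lesssim 1/N\quad(y\in\TT).
\]
It is {\em homogeneous} if $\Phi(u;x)=\Phi(0;x_1-u,\dots,x_N-u)$ and $W_u=[u-w,u+w]$, with $1/N\le w\lesssim1/N$.

Our examples come from the following counting functions. Fix $k$ and $S$, and let $N/2\le n\le N$. For $\B\subset[-S,S]^{k-1}$, let $X_{n,\B}(x)$ count the $k$-tuples of distinct indices up to $n$ whose points have successive differences in $\B/N$. Let $X_{n,s}(x)$ count the $m\le n$ for which $[x_m,x_m+s/N]$ contains another of $x_1,\dots,x_n$. In particular $X_{n,\infty}=n$.

\begin{lem}\label{lem:smooth}
Fix $A>0$, and let $s\ll\log N$ or $s=\infty$. Each of $X_{n,\B}$ and $X_{n,s}$ agrees with some homogeneous local statistic, both at $\theta$ and at $U$, outside events of probability $O(N^{-A})$.
\end{lem}
\begin{proof}
The case $s=\infty$ is trivial. Write the function as $\sum_{m\le n}T_m$, where $T_m$ counts the tuples starting with $m$, or
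\[
T_m=\min\Big(1,\sum_{m'\le n,\ m'\ne m}\mathbf 1_{[0,s/N]}(x_{m'}-x_m)\Big).
\]
Replace each indicator of an arc by a tame function with values in $[0,1]$ that differs from it only within $N^{-A-2}$ of the endpoints. All differences $\theta_m-\theta_{m'}$ and $U_m-U_{m'}$ have bounded density, so the value changes with probability $O(N^{-A})$. Now take
\[
\Phi(u;x)=\min\Big(B,\ \sum_{m\le n}\big(1-N\|x_m-u\|\big)_+T_m(x)\Big),
\]
with $B$ a large power of $\log N$. By Lemma~\ref{lem:arcs}, w.o.p. the truncation at $B$ has no effect, and then $N\int\Phi\,du=\sum T_m$.
\end{proof}

We always take $A$ large in terms of $k$. The replacement then changes $\ave X$ and $\Var X$ by $O(1)$.

Let $X$ be a local statistic. For $0\le m<n\le N$ define
\begin{align*}
g_{m,n}(y;x)={}&\ave{X(x_1,\dots,x_m,U_{m+1},\dots,U_{n-1},y,U_{n+1},\dots,U_N)}\\
&-\ave{X(x_1,\dots,x_m,U_{m+1},\dots,U_N)} .
\end{align*}
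These functions are tame, are $\lesssim1$, and have mean zero in $y$. Moreover
\begin{equation}\label{eq:tele}
X(x)-\ave X=\sum_{n\le N}g_{n-1,n}(x_n;x).
\end{equation}
For $2L<n\le N$ put $g_n=g_{n-2L,n}$, and abbreviate $g_n(y)=g_n(y;\theta)$. Sums involving $g_n$ are over this range. Finally let
\[
\chi(y,y')=N\meas\{u:y,y'\in W_u\},
\]
so that $\chi\lesssim1$ and $\int\chi(y,y')\,dy'\lesssim1/N$.

\begin{lem}\label{lem:compare}
Put $I=\sum_{0<n-m<2L}\chi(\theta_m,\theta_n)$. Then
\[
X(\theta)-\ave X=\sum_ng_n(\theta_n)+\tO(1+I),
\]
and w.o.p. $X(\theta)-\ave X\lesssim\sqrt N+I$. If $X$ is homogeneous, then w.o.p. $I\lesssim1$.
\end{lem}
\begin{proof}
The function $g_{m,n}-g_{m-1,n}$ is the average of a mixed second difference of $X$, in which the $m$-th coordinate takes the values $x_m,U_m$ and the $n$-th takes the values $y,U_n$. The corresponding difference of $\Phi(u;\cdot)$ vanishes unless $W_u$ meets both $\{x_m,U_m\}$ and $\{y,U_n\}$. Hence $g_{m,n}-g_{m-1,n}\lesssim\chi(x_m,y)+1/N$, and so
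\begin{equation}\label{eq:lag}
g_{n-1,n}(y;x)-g_n(y;x)\lesssim\frac1N+\sum_{n-2L<m<n}\chi(x_m,y).
\end{equation}
With \eqref{eq:tele} this gives the first claim. By \eqref{eq:unif}, $\E_{n-L}g_n(\theta_n)$ is negligible, so Lemma~\ref{lem:crude}(a) gives the second. In the homogeneous case $\chi(y,y')=0$ for $\|y-y'\|>2w$, and Lemma~\ref{lem:arcs} gives the third.
\end{proof}

\subsection{The variance}
From now on $X$ is homogeneous. For coprime $p,q\ge1$ put
\[
K^{p,q}_{n,n'}(\beta)=\sum_{t\in\Z}\widehat g_n(pt)\,\overline{\widehat g_{n'}(qt)}\,e(t\beta),
\]
so that
\[
K^{p,q}_{n,n'}(py-qy')=\int_\TT g_n(y+qu)\,g_{n'}(y'+pu)\,du .
\]
Part (a) of the next lemma says that the multiples of $d$ carry a fraction $1/d$ of the Fourier mass of $g_n$. This is what saves the logarithms lost in the preceding estimates.

\begin{lem}\label{lem:noise}
There are numbers $0\le\gamma_n\lesssim1$, independent of $\alpha$, with $\sum\gamma_n^2=\Var X+\tO(1)$, such that the following hold w.o.p.

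{\rm (a)} For all $n$ and all integers $d\ge1$,
\[
\sum_{t}|\widehat g_n(dt)|^2=\gamma_n^2/d+\tO(N^{-1/2}).
\]

{\rm (b)} For fixed coprime $p>q$ and all $n,n',\beta$, we have $K^{p,q}_{n,n'}(\beta)\lesssim N^{-1/2}+J(\beta)/N$. Here $J(\beta)$ is the number of $m,m'\le N$ with
\[
0<|m-m'|<2L,\qquad\|p\theta_m-q\theta_{m'}-\beta\|\le5pw .
\]
\end{lem}
\begin{proof}
Let $\Phi^{(n)}(u;x)$ be the value of $\Phi(u;x)$ after $x_n$ is moved outside $W_u$. With $y$ in the $n$-th position, put
\[
h_n(y;x)=N\int_\TT\big\langle(\Phi-\Phi^{(n)})(u;x_1,\dots,x_{n-2L},U_{n-2L+1},\dots,y,\dots,U_N)\big\rangle du-\mu_n .
\]
By homogeneity the constant $\mu_n$ can be chosen so that $\ave{h_n(y;U)}=0$ for all $y$. The integrand vanishes unless $\|u-y\|\le w$. Thus $h_n\lesssim1$ is tame, and $h_n(y;\cdot)$ sees only $[y-2w,y+2w]$. Also $g_n=h_n-\int h_n\,dy$. Define $\gamma_n^2=\ave{h_n(0;U)^2}$.

Given two disjoint arcs of length $4w$, record for each arc whether and where $U_m$ lies in it. The joint law of the two records is within $O(w^2)$ of the product of their laws, in total variation. Summing over $m\le N$ gives
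\begin{equation}\label{eq:indep}
\ave{h_n(y;U)h_{n'}(y';U)}\lesssim1/N\qquad(\|y-y'\|>4w).
\end{equation}
Hence $\langle(\int h_n\,dy)^2\rangle\lesssim1/N$. Together with \eqref{eq:lag} this yields $\ave{g_{n-1,n}(U_n;U)^2}=\gamma_n^2+\tO(1/N)$. The terms of \eqref{eq:tele} are orthogonal at $x=U$, so $\sum\gamma_n^2=\Var X+\tO(1)$.

The function $N\int h_n(u;x)\,du$ is a homogeneous local statistic of mean zero. By Lemma~\ref{lem:compare}, w.o.p. $\int h_n(u;\theta)\,du\lesssim N^{-1/2}$. Next, for fixed coprime $p\ge q$,
\[
N\int_\TT h_n(y+qu;x)\,h_{n'}(y'+pu;x)\,du
\]
is a local statistic in which $W_u$ is a union of two arcs of radius $2w$. Put $\beta=py-qy'$. The corresponding $\chi(z,z')$ vanishes unless $\|z-z'\|\le4w$ or, possibly after exchanging $z$ and $z'$, $\|pz-qz'-\beta\|\le4pw$. Lemmas~\ref{lem:compare} and~\ref{lem:arcs} therefore give, w.o.p.,
\begin{equation}\label{eq:K}
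K^{p,q}_{n,n'}(\beta)=\int_\TT\ave{h_n(y+qu;U)h_{n'}(y'+pu;U)}du+\tO\Big(\frac1{\sqrt N}+\frac{J(\beta)}N\Big).
\end{equation}
We first obtain this for $y,y'$ in a grid of mesh $N^{-O(1)}$, with $4pw$ in the definition of $J$, and then for all $y,y'$ by tameness.

If $p>q$, then \eqref{eq:indep} applies outside a set of $u$ of measure $8w$. This proves (b). If $p=q=1$, then $J(\beta)\lesssim1$ by Lemma~\ref{lem:arcs}, and the sum in (a) is $\frac1d\sum_{0\le i<d}K^{1,1}_{n,n}(i/d)$. The main term in \eqref{eq:K} equals $\gamma_n^2$ for $i=0$. It is $\lesssim1$ for the at most $8wd$ other values with $\|i/d\|\le4w$, and $\lesssim1/N$ for the rest. This proves (a).
\end{proof}

We now define the martingale:
\[
Z_n=(\E_n-\E_{n-L})g_n(\theta_n),\qquad M=\sum_nZ_n,\qquad Y_i=(\E_i-\E_{i-1})M .
\]
Then $M=\sum_{2\le i\le N}Y_i$. Only the terms with $i\le n<i+L$ contribute to $Y_i$, so $Y_i\lesssim1$. Since $Z_n$ differs negligibly from $g_n(\theta_n)$, Lemma~\ref{lem:compare} gives
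\begin{equation}\label{eq:approx}
X(\theta)-\ave X=M+\tO(1)\qquad\text{w.o.p.}
\end{equation}
Let $V=\sum\E_{i-1}Y_i^2$. Let $\RR$ be the set of resonant pairs with $2L<n<n'\le N$ and $n'-n<L$. For a pair of type $(p,q)$ put $\Gamma_{n,n'}=K^{p,q}_{n,n'}(p\theta_n-q\theta_{n'})$.

\begin{prop}\label{prop:V}
W.o.p. we have
\begin{gather}
V=\sum_n\gamma_n^2+2\sum_{(n,n')\in\RR}\Gamma_{n,n'}+\tO(\sqrt N),\label{eq:V}\\
|\Gamma_{n,n'}|\le\frac{\gamma_n\gamma_{n'}}{\sqrt{pq}}+\tO(N^{-1/4}).\label{eq:Gamma}
\end{gather}
The same holds if we add to $\RR$ any set, independent of $\alpha$, of pairs in the same range that have a type.
\end{prop}
\begin{proof}
Write $\delta_i=\E_i-\E_{i-1}$ and $T_{n,n'}=\sum_i\E_{i-1}[\delta_iZ_n\cdot\delta_iZ_{n'}]$, so that $V=\sum_{n,n'}T_{n,n'}$. For $n\le n'$ only $n'-L<i\le n$ contribute. Thus $T_{n,n'}\lesssim1$ is $\F_n$-measurable, and it vanishes if $n'-n\ge L$. By orthogonality,
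\[
\E_{n-L}T_{n,n'}=\E_{n-L}[Z_nZ_{n'}].
\]
For $n'-n<L$, the functions $g_n,g_{n'}$ depend only on $\theta_1,\dots,\theta_{n-L}$, so we may freeze them on each atom of $\F_{n-L}$. By \eqref{eq:unif} and Lemma~\ref{lem:cov}, the right side differs negligibly from $\E_{n-L}$ applied to $\int g_n^2$ if $n=n'$, to $\Gamma_{n,n'}$ if $(n,n')\in\RR$, and to $0$ otherwise. Apply Lemma~\ref{lem:crude}(a) to the differences, for each value of $n'-n$, and use Lemma~\ref{lem:noise}(a) with $d=1$. This gives \eqref{eq:V}. The bound \eqref{eq:Gamma} follows from Cauchy--Schwarz and Lemma~\ref{lem:noise}(a) with $d=p$ and $d=q$.
\end{proof}

Recall that $p\ge C^{n'-n}-Q^{-1/2}$, and note that $\sum_{d\in\Z}C^{-|d|/2}=\kappa$. So w.o.p., for all $H\ge1$,
\begin{gather}
V\le\kappa\Var X+\tO(N^{3/4}),\label{eq:upper}\\
\sum_{(n,n')\in\RR,\ p>H}|\Gamma_{n,n'}|\ll_CH^{-1/4}\Var X+\tO(N^{3/4}).\label{eq:high}
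\end{gather}
Combining \eqref{eq:upper} with \eqref{eq:approx} and \eqref{eq:freedman}, we get for $1\le\xi\le(\log N)^2$
\begin{equation}\label{eq:tail}
\PP\Big(|X(\theta)-\ave X|>\sqrt{2\kappa\xi\Var X}+N^{2/5}\Big)\le2e^{-\xi}+O(N^{-A}).
\end{equation}
By Lemma~\ref{lem:smooth}, this also holds for the counting functions and their differences.

The next two propositions are proved in \S\ref{sec:res}.

\begin{prop}\label{prop:lower}
There is $c=c(C)>0$ such that $V\ge c^2\Var X-\tO(N^{3/4})$ with probability $1-O(N^{-1/3})$.
\end{prop}

\begin{prop}\label{prop:pair}
{\rm (a)} Uniformly for $\alpha\in[1,2)$ and $s$ in a compact subset of $(0,\infty)$,
\[
4s-o(1)\le\sigma_N^2\le4s\frac{C+1}{C-1}+o(1),
\]
and $\sigma_N^2$ is a tame function of $\alpha$. For every $\varepsilon>0$ there is $\delta>0$ such that $|\sigma_N^2(s,\alpha)-\sigma_{N'}^2(s',\alpha)|\le\varepsilon$ whenever $N$ is large, $N\le N'\le(1+\delta)N$ and $|s-s'|\le\delta$.

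{\rm (b)} Fix $s$, and let $X$ be the local statistic attached to $NR_2(s,N)$ in Lemma~\ref{lem:smooth}. Then $V=N\sigma_N^2+o(N)$ with probability $1-O(N^{-1/3})$.
\end{prop}

\section{Almost everywhere convergence: Proofs of the theorems}\label{sec:ae}

\subsection{Preparations}
We first record some facts about the Poisson model. Among $n$ independent points, a given gap exceeds $y$ with probability $(1-y)_+^{n-1}$, and two given gaps both do so with probability $(1-2y)_+^{n-1}$. Hence
\begin{equation}\label{eq:means}
\begin{split}
\ave{X_{n,s}}&=n(1-e^{-sn/N})+O(1),\\
\ave{X_{n,\B}}&=n(n/N)^{k-1}\vol\B+O(1),
\end{split}
\end{equation}
the second formula being immediate, and for gaps $\tau^2=e^{-2s}(e^s-1-s^2)>0$. For $R_k$, two tuples with at most one common index contribute independent indicators. A pattern with $j\ge2$ common indices occurs $N^{2k-j}(1+O(1/N))$ times, and the joint probability is a constant times $N^{j+1-2k}$. So $\Var X_{N,\B}=\tau^2N+O(1)$, and the identical tuples show that $\tau^2\ge\vol\B$.

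Next we parametrize each family of counting functions by $\bt\in[0,1]^r$. The first coordinate gives $n=\lceil N(1+t_1)/2\rceil$. For gaps, $r=2$ and $t_2=e^{-s/4}$. For correlations, $r=2k-1$ and the numbers $S(2t_i-1)$, $i\ge2$, are the endpoints of the sides of $\B$; the box is empty if some pair of endpoints is in the wrong order. Then $X_\bt$ is monotone in each coordinate of $\bt$. Put $\overline X_\bt=X_\bt(\theta)-\ave{X_\bt}$.

\begin{lem}\label{lem:chain}
With probability $1-O((\log N)^{-2})$, for all $\bt,\bt'$,
\[
|\overline X_\bt-\overline X_{\bt'}|\ll|\bt-\bt'|^{1/5}N\eta_N+N^{3/7}.
\]
\end{lem}
\begin{proof}
Let $|\bt-\bt'|\le\delta$ with $\delta\ge1/N$. We claim that
\begin{equation}\label{eq:incr}
\Var(X_\bt-X_{\bt'})\ll N\delta^{1/2}.
\end{equation}
Let $D_mX_\bt$ be the decrease in $X_\bt(U)$ when the point $U_m$ is deleted. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance by $\sum_m\ave{(D_mX_\bt-D_mX_{\bt'})^2}$. Each $D_mX_\bt$ has bounded fourth moment: for gaps it is bounded, and for correlations it is bounded by a polynomial in the number of points within $kS/N$ of $U_m$. Let $n\le n'$ be the two values of $n$. The indices $n<m\le n'$ contribute $O(\delta N)$. By Cauchy--Schwarz it remains to show, for $m\le n$, that $D_mX_\bt\ne D_mX_{\bt'}$ with probability $O(\delta)$.

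For correlations, the expected number of tuples that contain $m$ and are counted by just one of the two functions is $O(\delta)$. For gaps,
\[
D_mX_{n,s}=\mathbf 1_{\ell\le s}+\mathbf 1_{\ell'\le s}-\mathbf 1_{\ell+\ell'\le s},
\]
where $\ell/N,\ell'/N$ are the gaps adjacent to $U_m$. Passing from $n$ to $n'$ changes these gaps with probability $O(\delta)$, and each of $\ell,\ell',\ell+\ell'$ has density $O(e^{-s/4})$ at $s$. This proves \eqref{eq:incr}.

For $1\le2^j\le N$, apply \eqref{eq:tail} with $\xi=(r+1)j+2\log\log N$ to the $O(2^{rj})$ pairs of points of the grid of mesh $2^{-j}$ that are vertices of a common cell. Outside an event of probability $O((\log N)^{-2})$, all these increments are $\ll2^{-j/5}N\eta_N+N^{2/5}$. Summing along binary expansions proves the lemma on the finest grid. For any other $\bt$, the value $X_\bt$ lies between the values at two vertices of its cell, and by \eqref{eq:means} the mean varies by $O(1)$ on the cell.
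\end{proof}

By Borel--Cantelli, for almost every $\alpha$ the lemma holds for all large $N=2^j$. For $N/2\le n\le N$ we have
\[
nR_k(\B,n)=X_{n,(N/n)\B}(\theta),\qquad nG(s,n)=X_{n,sN/n}(\theta),
\]
so $n\Delta_n=\overline X_\bt+O(1)$ for the corresponding $\bt$. Since $\overline X_\bt=0$ for an empty box and for $s=\infty$, this proves the last assertion of Theorem~\ref{thm:higher}. It also shows that almost surely, for $0<\delta<1$,
\begin{equation}\label{eq:slow}
|n\Delta_n-n'\Delta_{n'}|\ll\big(\delta^{1/5}+o(1)\big)n\eta_n\qquad\big(n\le n'\le(1+\delta)n\big).
\end{equation}
(If a power of $2$ lies between $n$ and $n'$, use the lemma twice.) For $R_2(s,\cdot)$ with $s$ bounded, \eqref{eq:slow} remains true if $s$ also changes by at most $\delta$.

Now fix $\Delta_N$. Let $M$ and $V$ belong to the local statistic attached to it in Lemma~\ref{lem:smooth}, with $n=N$. By \eqref{eq:approx} and Borel--Cantelli, almost surely $N\Delta_N=M+\tO(1)$ for all large $N$.

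\begin{lem}\label{lem:LIL}
Let $v_N\asymp1$ be tame functions of $\alpha\in[1,2)$.

{\rm (a)} Suppose $V\le N(v_N+o(1))$ with probability $1-O(N^{-1/3})$. Then for each $\delta>0$, almost surely $\limsup|\Delta_N|/(\sqrt{v_N}\eta_N)\le1$ along $N=\lfloor(1+\delta)^j\rfloor$.

{\rm (b)} Suppose $V\ge N(v_N-o(1))$ with probability $1-O(N^{-1/3})$. Then almost surely $\limsup\pm\Delta_N/(\sqrt{v_N}\eta_N)\ge1$ for both signs.
\end{lem}
\begin{proof}
Fix a small $\varepsilon>0$. For each constant $v>0$, \eqref{eq:freedman} gives
\[
\PP\big(|M|\ge(1+\varepsilon)\sqrt v\,N\eta_N,\ V\le vN\big)\ll(\log N)^{-1-\varepsilon}.
\]
This is summable along the sequence in (a). Letting $v$ run over the positive multiples of $\varepsilon$ in a bounded interval, and then letting $\varepsilon\to0$, proves (a).

For (b) we treat the plus sign; the other case is identical. Take $N=N_j=\lfloor\exp(j^{1+\varepsilon})\rfloor$ and $N'=N_{j-1}$. Then $N'/N$ is eventually smaller than any negative power of $\log N$. Let $\mathcal G_j$ be the $\sigma$-algebra $\F_{N'}$, formed with the parameter $N$. These increase with $j$, and $M$ is $\mathcal G_{j+1}$-measurable.

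The sum $\sum_{i\le N'}Y_i$ has quadratic variation $\tO(N')=o(N)$, and by \eqref{eq:freedman} it is $o(\sqrt N)$ w.o.p. Put
\[
M^*=\sum_{i>N'}Y_i,\qquad V_i=\sum_{N'<l\le i}\E_{l-1}Y_l^2 .
\]
On each atom of $\mathcal G_j$ the function $v_N$ is constant up to $o(1)$; set $v=(1-\varepsilon)N\inf v_N$ there. Let $B=\kappa\tau^2+1$. Call the atom good if $v\le V_N\le BN$ holds on it with conditional probability at least $1-N^{-1/6}$. By the hypothesis, \eqref{eq:upper} and Markov's inequality, the other atoms have total measure $O(N^{-1/6})$. So almost every $\alpha$ lies in a good atom for all large $j$.

Condition on a good atom. Let $M_1$ be the sum of the $Y_i$ with $i>N'$ and $V_i\le v$, and let $M_2$ be the sum of those with $v<V_i\le BN$. These conditions are $\F_{i-1}$-measurable. The quadratic variation of $M_1$ is always at most $v$. Outside an event of probability $N^{-1/6}$ it is $v-\tO(1)$, and $M^*=M_1+M_2$. Thus the error \eqref{eq:HB} for $M_1$ is $O(N^{-1/30})$, and for large $j$ we have
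\[
M_1\ge\sqrt{2(1-\varepsilon)v\log j}
\]
with probability at least $j^{-1+\varepsilon/2}$. Given the past up to the stopping time at which $M_1$ ends, $M_2$ has second moment at most $BN$. So $M_2\ge-2\sqrt{BN}$ with conditional probability at least $3/4$. It follows that the $\mathcal G_{j+1}$-measurable event
\[
M^*\ge\sqrt{2(1-\varepsilon)v\log j}-2\sqrt{BN}
\]
has probability at least $1/j$ on each good atom of $\mathcal G_j$. By L\'evy's conditional form of the Borel--Cantelli lemma, it almost surely occurs infinitely often. Since $\log j\sim(\log\log N)/(1+\varepsilon)$, letting $\varepsilon\to0$ proves (b).
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:exact}}
Fix $s$. By Proposition~\ref{prop:pair}, both parts of Lemma~\ref{lem:LIL} apply with $v_N=\sigma_N^2$. Part (b) gives the lower bound in Theorem~\ref{thm:exact}. Part (a) gives the upper bound along $\lfloor(1+\delta)^j\rfloor$. We pass to all $N$ by \eqref{eq:slow} and Proposition~\ref{prop:pair}(a), letting $\delta\to0$ through a sequence. Thus for almost every $\alpha$ the theorem holds for all rational $s$, and the same two continuity statements extend it to all $s>0$. Theorem~\ref{thm:main} follows from the bounds for $\sigma_N$. \qed

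\subsection{Proof of Theorem \ref{thm:higher}}
We have $\Var X\sim\tau^2N$. By \eqref{eq:upper}, Lemma~\ref{lem:LIL}(a) applies with $v_N=\kappa\tau^2$, and \eqref{eq:slow} extends the bound to all $N$. By Proposition~\ref{prop:lower}, Lemma~\ref{lem:LIL}(b) applies with $v_N=c^2\tau^2$.

Suppose the ratios have no rational limit. For each fixed $H$ and large $N$, the set $\RR$ then contains no pair with $p\le H$. By \eqref{eq:V} and \eqref{eq:high}, w.o.p. $V=(\tau^2+o(1))N$, so we may take $v_N=\tau^2$ in both parts. The uniform bound was proved after Lemma~\ref{lem:chain}. \qed

\section{Resonances of lacunary sequences}\label{sec:res}

\subsection{The lower bound}
The terms $\Gamma_{n,n'}$ may be negative, and we must show that they cannot cancel the diagonal in \eqref{eq:V}. We use the representation of GCD sums as Poisson integrals from Aistleitner, Berkes and Seip \cite{ABS}.

\begin{lem}\label{lem:gcd}
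Let $d_1,\dots,d_l$ be positive integers with no prime factor above $H\ge2$, and with $d_i/d_{i+1}\ge\sqrt C$. Then for any $f_1,\dots,f_l\in\ell^2(\Z)$,
\[
\sum_{i,j}\frac{\gcd(d_i,d_j)}{\sqrt{d_id_j}}\,(f_i,f_j)\gg_C\frac1{(\log H)^2}\sum_i\|f_i\|_2^2 .
\]
\end{lem}
\begin{proof}
It suffices to treat scalars $f_i$. For primes $p\le H$ let $\omega(p)$ be independent and uniform on the unit circle, and extend $\omega$ completely multiplicatively. Put
\[
F=\sum_if_i\,\omega(d_i),\qquad P=\prod_{p\le H}\frac{1-1/p}{|1-\omega(p)/\sqrt p|^2}.
\]
The factor at $p$ has Fourier coefficients $p^{-|t|/2}$, so the left side of the lemma is $\int|F|^2P$. The coefficients of the reciprocal of that factor are at most $\frac{p+1}{p-1}p^{-|t|/2}$ in absolute value. By Mertens' estimate,
\[
\int\frac{|F|^2}P\ll(\log H)^2\sum_{i,j}\frac{\gcd(d_i,d_j)}{\sqrt{d_id_j}}|f_if_j|\ll_C(\log H)^2\sum_i|f_i|^2,
\]
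since the fraction is at most $C^{-|i-j|/4}$. Finally, by Cauchy--Schwarz,
\[
\Big(\sum_i|f_i|^2\Big)^2=\Big(\int|F|^2\Big)^2\le\int|F|^2P\cdot\int\frac{|F|^2}P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $H$ be a large integer depending only on $C$, and cut the integers into intervals of length $H$. A pair $n,n'$ is separated by at most $|n-n'|$ of the $H$ translates of this partition. So we may choose a translate for which
\begin{equation}\label{eq:cut}
\sum_{n,n'\text{ separated}}C^{-|n-n'|/2}\gamma_n\gamma_{n'}\ll_C\frac1H\sum_n\gamma_n^2 .
\end{equation}
Within each interval, join the pairs in $\RR$ with $p\le H$. We call the connected components {\em classes}. Multiplying the fractions $p/q$ along a spanning tree and clearing denominators, we find for each class positive integers $d_n\ll_H1$, with no prime factor above $H$, such that
\[
\frac{a(n')}{a(n)}=\frac{d_n}{d_{n'}}+O_H(1/Q).
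\]
So every pair $n<n'$ in a class has type $(p,q)=(d_n/D,d_{n'}/D)$, where $D=\gcd(d_n,d_{n'})$, and $d_n/d_{n'}\ge\sqrt C$. Add all these pairs to $\RR$. Every other pair in $\RR$ is separated or has $p>H$. By \eqref{eq:Gamma}, \eqref{eq:high} and \eqref{eq:cut}, those other pairs contribute $O_C(H^{-1/4}\Var X)+\tO(N^{3/4})$ to \eqref{eq:V}.

Define $f_n\in\ell^2(\Z)$ by $f_n(t)=\sqrt{d_n}\,\widehat g_n(d_nt)\,e(d_nt\theta_n)$. Lemma~\ref{lem:noise}(a) gives $\|f_n\|_2^2=\gamma_n^2+\tO(N^{-1/2})$. For $n<n'$ in one class, orthogonality of characters modulo $D$ gives
\[
\frac{D}{\sqrt{d_nd_{n'}}}(f_n,f_{n'})=\Gamma_{n,n'}+\sum_{0<i<D}K^{p,q}_{n,n'}\Big(p\theta_n-q\theta_{n'}+\frac iD\Big).
\]
We bound the last sum by Lemma~\ref{lem:noise}(b). The condition defining $J$ now reads $\|\alpha b+i/D\|\le5pw$, with $b$ as in \eqref{eq:b}. It is never satisfied if $|b|\le1/(4D)$, and otherwise it has probability $O_H(w)$. Hence $\E J\lesssim1$. There are $O_H(N)$ triples $(n,n',i)$. By Markov's inequality, all the terms with $i\ne0$ together are $\tO(\sqrt N)$, with probability $1-O(N^{-1/3})$.

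Applying Lemma~\ref{lem:gcd} to each class, we obtain
\[
V\ge\Big(\frac{c_1}{(\log H)^2}-\frac{c_2}{H^{1/4}}\Big)\Var X-\tO(N^{3/4}),
\]
where $c_1,c_2>0$ depend only on $C$. The bracket is positive for large $H$.
\end{proof}

\subsection{The Diophantine inequality}
\begin{proof}[Proof of Proposition~\ref{prop:pair}{\rm (a)}]
A non-zero term of \eqref{eq:sigma} has $|b|\lesssim1/N$. This shows that $\sigma_N^2$ is tame in $\alpha$. Since $a(n)-a(m)\asymp a(n)\gg1$, it also forces $|n-n'|\ll\log(2pq)$. Moreover the values of the sequence are separated by a positive constant, so $p,q$ and any three of the indices determine the fourth. Hence only $\tO(N)$ non-zero terms have $n-m<2L$ or $n'-m'<2L$.

The remaining terms satisfy $|pa(n)-qa(n')|\le\min(a(n),a(n'))/Q$. If $n=n'$, then $p=q=1$ and $m=m'$, and these terms contribute $4s+\tO(1/N)$. If $n<n'$, then $(n,n')\in\RR$ has type $(p,q)$. The case $n>n'$ is symmetric.

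Given $p,q,n,n'$, only $O(1)$ non-zero terms have $|m-m'|\ge L$, because the larger of $pa(m)$ and $qa(m')$ is then asymptotic to $|pa(n)-qa(n')|$. Therefore
\begin{equation}\label{eq:reduced}
\sigma_N^2=4s+\frac8{N^2}\sum_{\substack{(n,n')\in\RR\\ p\le\log N}}\ \sum_{\substack{m\le n-2L,\ m'\le n'-2L\\|m-m'|<L}}\Lambda_{p,q}(N\alpha b)+\tO\Big(\frac1N\Big).
\end{equation}
The inner sum lies between $0$ and $2sn/p$, and $p\ge C^{n'-n}-Q^{-1/2}$. This gives
\[
4s-o(1)\le\sigma_N^2\le4s+8s\sum_{d\ge1}C^{-d}+o(1)=4s\frac{C+1}{C-1}+o(1).
\]
It also shows that the terms of \eqref{eq:sigma} with $\max(p,q)>H$ contribute $O(H^{-1/2})+o(1)$.

Now replace $(N,s)$ by $(N',s')$. Each of the $O_H(N^2)$ non-zero terms with $p,q\le H$ changes by $O_H(\delta)$, and $O_H(\delta N^2)$ terms appear with an index above $N$. Choosing first $H$ and then $\delta$ proves the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}{\rm (b)}]
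Here $\Var X=4sN+O(1)$. By \eqref{eq:V} and \eqref{eq:high}, it remains to evaluate $\Gamma_{n,n'}$ for $p\le\log N$.

Suppose $\theta$ satisfies the conclusion of Lemma~\ref{lem:arcs}. In the averages defining $g_n$, the truncation made in Lemma~\ref{lem:smooth} is then active only with negligible probability. Let $F$ be the indicator of $\|y\|\le s/N$. Up to an error $O(1/N)$ in $L^2(\TT)$,
\[
g_n(y)=2\sum_{m\le n-2L}\Big(F(y-\theta_m)-\frac{2s}N\Big).
\]
Consequently
\begin{equation}\label{eq:Kpair}
K^{p,q}_{n,n'}(\beta)=4\sum_{m\le n-2L}\ \sum_{m'\le n'-2L}\Psi(\beta-p\theta_m+q\theta_{m'})+\tO(1/N),
\end{equation}
where, by Poisson summation,
\[
\Psi(y)=\sum_{t\ne0}\widehat F(pt)\widehat F(qt)e(ty)=\frac1N\Lambda_{p,q}(N\|y\|)-\frac{4s^2}{N^2}.
\]

We first remove the terms with $|m-m'|\ge L$. Fix $\beta$, and let $Z_{m'}$ be $N$ times the sum of the terms with a given $m'$ and $m\le m'-L$. Since $\Psi$ has mean zero, $\E_{m'-L}Z_{m'}$ is negligible. On every atom of $\F_{m'-L}$ that meets the event of Lemma~\ref{lem:arcs} we have $Z_{m'}\lesssim1$, because the $\theta_m$ at which $\Lambda_{p,q}$ is non-zero lie in $p$ arcs of length $O(1/N)$. Replace $Z_{m'}$ by zero on the other atoms and apply Lemma~\ref{lem:crude}(a). It follows that w.o.p. these terms contribute $\tO(N^{-1/2})$ to \eqref{eq:Kpair}. The same holds for the terms with $m'\le m-L$. Using a grid of mesh $N^{-O(1)}$, we obtain this for all $\beta$ at once.

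Taking $\beta=p\theta_n-q\theta_{n'}$, we find that w.o.p.
\[
\Gamma_{n,n'}=\frac4N\sum_{\substack{m\le n-2L,\ m'\le n'-2L\\|m-m'|<L}}\Lambda_{p,q}(N\|\alpha b\|)+\tO(N^{-1/2}).
\]
Replacing $\|\alpha b\|$ by $\alpha b$ changes a term only if $|b|>1/4$ and $\|\alpha b\|\lesssim1/N$, which has probability $\lesssim1/N$. There are $\tO(N^2)$ quadruples of indices, so the expected absolute change in $\sum\Gamma_{n,n'}$ is $\tO(1)$. It is therefore at most $\sqrt N$ with probability $1-O(N^{-1/3})$. Comparing \eqref{eq:V} with \eqref{eq:reduced} completes the proof.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
(i) Fix $H$. For large $N$, a resonant pair with $p\le H$ satisfies $\lambda^{n'-n}=p/q$ exactly, and the other pairs contribute $O(H^{-1/2})$ to \eqref{eq:reduced}. If no power of $\lambda$ is rational, it follows that $\sigma_N^2\to4s$. Otherwise let $\lambda^d=p_0/q_0$ be the first rational power, in lowest terms. The types that occur are $(p_0^j,q_0^j)$, with $n'-n=m'-m=jd$ and $b=0$. Hence
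\[
\sigma_N^2\to4s+8s\sum_{j\ge1}p_0^{-j}=4s\frac{p_0+1}{p_0-1}.
\]
In both cases Theorem~\ref{thm:exact} gives the claim.

(ii) For $j\ge2$ let $P_j$ be the product of the primes $p\le j$, and let $S_j$ be the sum of their reciprocals. The set
\[
\mathcal A_j=\{d\,(2P_j)^i:\ d\mid P_j,\ i\ge0\}
\]
is lacunary with ratio $1+1/P_j$. For each prime $p\le j$, half of the divisors $d$ satisfy $pd\mid P_j$. So \eqref{eq:sigma} has at least $(1+o(1))N^2/8$ terms with this $p$, with $q=1$ and with $b=0$. For $s=1$ this gives $\liminf\sigma_N^2\ge S_j$. The same holds if finitely many elements are added or removed.

We construct the sequence in stages. Suppose $a(1),\dots,a(n_j)$ have been chosen, where $n_j$ is so large that $\varepsilon_n\le1/P_j$ for all $n\ge n_j$; for $j=2$ any initial segment satisfying the gap condition will do. Continue with the elements of $\mathcal A_j$ exceeding $2a(n_j)$. By Theorem~\ref{thm:exact}, if $n_{j+1}$ is large enough then
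\[
\max_{n_j<N\le n_{j+1}}\frac{R_2(1,N)-2}{\eta_N}\ge\frac12\sqrt{S_j}
\]
for all $\alpha\in[-j,j]$ outside a set of measure $2^{-j}$. Since $S_j\to\infty$, the Borel--Cantelli lemma completes the proof. \qed

\end{document}
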